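\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\til}{\widetilde}
\newcommand{\ceq}{\coloneqq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
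\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A converse to the reduction formula for multiple $\wp$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanno and Kina showed that every multiple $\wp$-function is a linear combination of $1$ and single $\wp$-functions over the algebra of multiple Eisenstein series. We prove that, conversely, every such combination becomes a rational linear combination of multiple $\wp$-functions after multiplication by a power of the discriminant $\Delta$, and we find all functions that can replace $\Delta$ here. We also determine the integral closure of the algebra of multiple $\wp$-functions. As applications, we prove one inclusion in each part of the conjecture of Kanno and Kina on $\Delta$, and the other inclusion up to taking powers. Finally, we disprove their formal spanning conjecture in all large weights.
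\end{abstract}

\maketitle

\section{Introduction}

This paper studies which elliptic functions can be built from \emph{multiple $\wp$-functions}. Let $\tau$ lie in the upper half-plane, and order the points $m\tau+n$ of $L_\tau\ceq\Z\tau+\Z$ lexicographically in $(m,n)$. For an index $\bk=(k_1,\dots,k_r)$ with all $k_i\ge2$, put
\[
\wp_{\bk}(z;\tau)\ceq\sum_{w_1\prec\dots\prec w_r}\frac{1}{(z-w_1)^{k_1}\cdots(z-w_r)^{k_r}},
\qquad
\til G_{\bk}(\tau)\ceq\sum_{0\prec w_1\prec\dots\prec w_r}\frac{1}{w_1^{k_1}\cdots w_r^{k_r}}.
\]
Sums and products over $L_\tau$ are taken over $|m|<M$, $|n|<N$, letting first $N\to\infty$ and then $M\to\infty$. The \emph{weight} of $\bk$ is $k_1+\dots+k_r$, and both series equal $1$ for the empty index. The multiple $\wp$-functions $\wp_\bk$ are due to Kanno and Kina \cite{KK}, and the \emph{multiple Eisenstein series} $\til G_\bk$ go back to Gangl, Kaneko and Zagier \cite{GKZ}. We write $\cP$ and $\cE$ for their $\Q$-spans, and $\cP_k$ and $\cE_k$ for the parts of weight $k$. The harmonic product makes $\cP$ and $\cE$ into algebras. For even $k$ we put $G_k\ceq2\til G_k$. A prime denotes $d/dz$.

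The main theorem of \cite{KK} is an explicit reduction of $\wp_\bk$ to single $\wp$-functions. It gives the inclusion
\begin{equation}\label{eq:reduction}
\cP\subset\cA\ceq\cE\oplus\bigoplus_{n\ge2}\cE\,\wp_n=\cE[\wp,\wp'],
\end{equation}
where $\wp=\wp_2-G_2$ is the Weierstrass function. This is the doubly periodic version of Bouillot's reduction of multitangent functions \cite{Bouillot}. Hirose \cite{Hirose} proved the converse of Bouillot's theorem: a multiple zeta value times a monotangent function is always a rational combination of multitangent functions, whose indices may have inner entries $1$. The inclusion \eqref{eq:reduction}, however, is strict. For instance,
\[
G_2\wp_3=\wp_{2,3}+\wp_{3,2}\in\cP,\qquad\text{but}\qquad G_2\wp_2\notin\cP.
\]
Let $\Delta=(2\pi)^{12}q\prod_{n\ge1}(1-q^n)^{24}$, where $q=e^{2\pi i\tau}$. On numerical grounds, Kanno and Kina proposed that
\begin{gather}
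\cE\cdot\tfrac{d}{dz}\cP\subset\cP,\tag{A}\label{A}\\
\cP_k\cap\cE_k=\Delta\cE_{k-12}\quad(k>0),\qquad
\cP_k\cap\cE_{k-2}\wp_2=\Delta\cE_{k-14}\wp_2\quad(k>2),\tag{B}\label{B}
\end{gather}
and they asked for a description of $\dim\cP_k$ \cite[Conjectures 5.2 and 5.4, Problem 5.5]{KK}.

Much has since been learned about $\cE$. Bachmann and Kanno \cite{BK} proved that it is a graded $\mathfrak{sl}_2$-algebra. Yu \cite{Yu} found a modular transformation law, which Kina \cite{Kina} studied further, and Bachmann and Burmester \cite{BB} constructed a coaction on formal multiple Eisenstein series. We know of no earlier converse to \eqref{eq:reduction}, and of no progress on \eqref{A} or \eqref{B} beyond \cite{KK}. Our main result is the following sharp converse. Put
\[
\cI\ceq\wp'\cA+\wp''\cA.
\]

\begin{thm}\label{thm:main}
For $F\in\cA$, the following are equivalent.
\begin{enumerate}
\item For every $H\in\cA$, we have $F^NH\in\cP$ for all sufficiently large $N$.
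\item $F\in\cI$.
\end{enumerate}
For $F\in\cE$, they hold if and only if $F\in\Delta\cE$. In particular, $\cP[\Delta^{-1}]=\cA[\Delta^{-1}]$.
\end{thm}

The ideal $\cI$ cuts out the singular points of the degenerate Weierstrass cubics. We also determine exactly which values the elements of $\cP$ take there. That is, we describe the algebra
\[
\hP\ceq\cP+\cI
\]
by linear conditions inside $\cA$ (Theorem~\ref{thm:criterion}). This has the following consequences.

\begin{thm}\label{thm:closure}
The integral closure of $\cP$ in its field of fractions is $\hP$. Moreover,
\[
\hP_k\cap\cE_k=\Delta\cE_{k-12}\quad(k>0),\qquad
\hP_k\cap\cE_{k-2}\wp_2=\Delta\cE_{k-14}\wp_2\quad(k>2).
\]
\end{thm}

\begin{cor}\label{cor:conj}
\begin{enumerate}
\item In both parts of \eqref{B}, the left-hand side is contained in the right-hand side, and all sufficiently large powers of any element of the right-hand side lie in $\cP$.
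\item Statement \eqref{A} holds if and only if $\cP$ is integrally closed, and it implies \eqref{B}.
\end{enumerate}
\end{cor}

We obtain in addition a formula for $\dim\hP_k$ (Theorem~\ref{thm:dim}). It suggests an explicit answer to the dimension problem, which agrees with all the values tabulated in \cite{KK}.

We do not prove \eqref{A}, and so the equalities in \eqref{B} remain open for $\cP$ itself. Kanno and Kina conjectured a stronger, purely combinatorial form of \eqref{A}. Let $\mathfrak H$ be the harmonic algebra of words in the letters $e_2,e_3,\dots$. Let $\mathfrak Z_n(\bk)\in\mathfrak H$ be the coefficient of $\wp_n$ in their reduction of $\wp_\bk$, with each multiple Eisenstein series replaced by its word. The conjecture \cite[\S5.2]{KK} says that for $n\ge3$ the $\mathfrak Z_n(\bk)$, with $\bk$ of weight $k$, span the weight $k-n$ part $\mathfrak H_{k-n}$. This stronger statement is false.

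\begin{thm}\label{thm:formal}
Let $n\ge3$. For every sufficiently large $k$, the elements $\mathfrak Z_n(\bk)$ with $\bk$ of weight $k$ span a proper subspace of $\mathfrak H_{k-n}$.
\end{thm}

The paper is arranged as follows. Section~\ref{sec:prelim} collects known results and sets up generating series. Section~\ref{sec:converse} proves the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main}. In Section~\ref{sec:der}, we construct a Lie algebra of derivations of $\cA\otimes\R$ that preserves the real span of the multiple $\wp$-functions. We use it in Section~\ref{sec:closure} to finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:closure} and to discuss dimensions. Theorem~\ref{thm:formal} is proved in Section~\ref{sec:formal}.

\section{Multiple Eisenstein series and generating series}\label{sec:prelim}

\subsection{Known results}

A subscript $\R$ denotes the real span of a space of functions.

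\begin{thm}[{Bachmann--Kanno \cite[Main Theorems A and B]{BK}}]\label{thm:BK}
We have $\cE=\bigoplus_k\cE_k$, and the natural map from $\cE\otimes_\Q\C$ to the complex span of $\cE$ is an isomorphism. There is a derivation $\delta$ of $\cE$ such that $\delta\til G_{k_1,\dots,k_r}$ equals $\til G_{k_1,\dots,k_{r-1}}$ if $k_r=2$, and $0$ otherwise. Its kernel is spanned by $1$ and the series with $k_r\ge3$.
\end{thm}

Our $\delta$ is $-2$ times the operator of \cite{BK}. The theorem shows that $\cA$ is a graded algebra with $\wp_n$ in weight $n$, and that $\cA_\R=\cA\otimes_\Q\R$. Thus $V_\R\cap\cA=V$ for every $\Q$-subspace $V\subset\cA$. We use this without comment to descend from $\R$ to $\Q$.

The next statement is the special case of Yu's transformation law in which the correction terms vanish.

\begin{thm}[{Yu \cite[Theorem 1.5]{Yu}; see \cite[Theorem 1.4 and Lemma 2.1]{Kina}}]\label{thm:Yu}
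Let $f$ be a real linear combination of series $\til G_{k_1,\dots,k_r}$ of weight $k$ with $k_r\ge3$. If $f(\tau)=(-1)^k\overline{f(-\bar\tau)}$, then $f\in\R[G_4,G_6]$.
\end{thm}

Put $g_2=60G_4$ and $g_3=140G_6$. We use the classical identities $\Delta=g_2^3-27g_3^2$ and
\begin{equation}\label{eq:weier}
g_2=12\wp^2-2\wp'',\qquad g_3=-8\wp^3+2\wp\wp''-(\wp')^2,\qquad\wp'''=12\wp\wp'.
\end{equation}
They show that $\Q[G_4,G_6,\wp,\wp']=\Q[\wp,\wp',\wp'']$. This ring has transcendence degree $3$, so it is a polynomial ring in $\wp,\wp',\wp''$. For $n\ge3$, the function $\wp_n$ is a nonzero rational multiple of $\wp^{(n-2)}$. The algebra $\cP$ is stable under $d/dz$.

\subsection{Generating series}

Let $Y\ceq\Q\langle y_2,y_3,\dots\rangle$, where $y_k$ has weight $k$, and let $\phi(z)\ceq1+\sum_{k\ge2}y_kz^{-k}$. Writing products in increasing order, we define
\begin{align*}
\bG&\ceq\prod_{w\succ0}\phi(w)=\sum_\bk\til G_{k_1,\dots,k_r}\,y_{k_1}\cdots y_{k_r},\\
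\bP&\ceq\prod_{w\in L_\tau}\phi(z+w)=\sum_\bk\wp_{k_r,\dots,k_1}(z)\,y_{k_1}\cdots y_{k_r}.
\end{align*}
Operators on $Y$ act on such series through the words, and operators on $\cA$ act through the coefficients. The two kinds of operators commute.

Let $a\mapsto a^\dagger$ be the anti-automorphism of $Y$ with $y_k^\dagger=(-1)^ky_k$. Let $\partial$ be the derivation of $Y$ with $\partial y_2=0$ and $\partial y_{k+1}=-ky_k$ for $k\ge2$. Then $\phi(z)^\dagger=\phi(-z)$ and $\partial\phi(z)=\phi'(z)$. Splitting the product $\bP$ at $w=0$ gives its Laurent expansion at $z=0$,
\begin{equation}\label{eq:laurent}
\bP=e^{z\partial}(\bG^\dagger)\,\phi(z)\,e^{z\partial}(\bG).
\end{equation}
This is a restatement of \cite[Lemmas 2.3 and 2.4]{KK}. For $n\ge2$, the coefficient of $\wp_n$ in the reduction formula is the coefficient of $z^{-n}$ in \eqref{eq:laurent}.

\section{Inverting the reduction formula}\label{sec:converse}

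In this section, we construct elements of $\cP$. Put
\[
\cB\ceq\Q[G_2,G_4,G_6,\wp,\wp']=\Q[\wp_2,\wp,\wp',\wp''],\qquad\ii\ceq\wp'\cB+\wp''\cB,
\]
so that $\cA=\cE\cB$ and $\cI=\cE\ii$. We first show that each $f\in\cE$ multiplies some power $\ii^e$ into $\cP$. The essential step is then to show that the exponent needed for $f^N$ grows less than linearly in $N$.

\begin{lem}\label{lem:i}
We have $\Delta\in\ii$ and $\ii\subset\cP$.
\end{lem}

\begin{proof}
By \eqref{eq:weier}, $\Delta\equiv(12\wp^2)^3-27(8\wp^3)^2=0$ modulo $\ii$. We prove $\ii_k\subset\cP$ by induction on the weight $k\ge3$. By the induction hypothesis, the weight $k$ part of $\ii^2+\wp_2\ii$ lies in $\cP$. Modulo this part, $\ii_k$ is spanned by a single monomial, either $\wp^j\wp'$ or $\wp^j\wp''$. Since $\ii^2$ is stable under $d/dz$, the last identity in \eqref{eq:weier} gives
\[
\wp^{(2j+1)}\equiv12^j\wp^j\wp',\qquad\wp^{(2j+2)}\equiv12^j\wp^j\wp''\pmod{\ii^2}.
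\]
So this monomial is congruent to a multiple of $\wp_k\in\cP$.
\end{proof}

\begin{lem}\label{lem:wronskian}
For each $n\ge3$, there is an integer $N_n\ge1$ such that $\til G_\bk\,\ii^{N_n}\subset\cP$ for every index $\bk$ whose entries are all less than $n$.
\end{lem}

\begin{proof}
Let $F\ceq\wp_{n,\bk}$. By \eqref{eq:laurent}, $F=\pm\til G_\bk z^{-n}+O(z^{1-n})$. Hence $F'$ is the sum of $c\,\til G_\bk\wp^{(n-1)}$, with $c\in\Q^\times$, and an $\cE$-linear combination of $\wp',\dots,\wp^{(n-2)}$. Taking Wronskians in $z$, we get
\[
\Wr(\wp',\dots,\wp^{(n-2)},F')=c\,\til G_\bk W,\qquad W\ceq\Wr(\wp',\dots,\wp^{(n-1)})\in\Q[\wp,\wp',\wp''].
\]
(The determinant $W$ is the one in Kiepert's formula for division polynomials.) All entries of the determinant on the left lie in $\cP$. Therefore $\til G_\bk W^{(j)}\in\cP$ for all $j\ge0$.

Let $\mathfrak a$ be the ideal of $\Q[\wp,\wp',\wp'']$ generated by all the $W^{(j)}$. It does not depend on $\bk$. Take $(p_0,p_1,p_2)\in\C^3$ with $(p_1,p_2)\ne(0,0)$, and let $p(z)$ be the solution of $p'''=12pp'$ with $p^{(i)}(0)=p_i$. Then $p$ is nonconstant, and $(p')^2=4p^3-c_2p-c_3$ for some constants $c_2,c_3$. So $p$ is a translate of a Weierstrass function, of $a^2/\sin^2(az)-a^2/3$ with $a\ne0$, or of $z^{-2}$. In each case $p$ has a pole. Thus $p',\dots,p^{(n-1)}$ are linearly independent, and their Wronskian is not identically zero. The derivatives of this Wronskian at $z=0$ are the values of the polynomials $W^{(j)}$ at $(p_0,p_1,p_2)$. Hence this point is not a zero of $\mathfrak a$.

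By the Nullstellensatz, $\mathfrak a\supset(\wp',\wp'')^N$ for some $N$. Lemma~\ref{lem:i} now gives
\[
\til G_\bk\,\ii^{N+1}\subset\sum_j\til G_\bk W^{(j)}\,\ii\subset\cP.\qedhere
\]
\end{proof}

For $n\ge3$ and $K\ge0$, let $\cR(n,K)\subset\cE$ be the algebra generated by $G_2,G_4,G_6$ and all $\til G_\bk$ with entries less than $n$ and weight at least $K$.

\begin{prop}\label{prop:finite}
The algebra $\cR(n,0)$ is a finitely generated module over $\cR(n,K)$.
\end{prop}

\begin{proof}
Let $J$ be the ideal of $\cR(n,0)$ generated by the elements of positive weight in $\cR(n,K)$. By the graded Nakayama lemma, it suffices to show that $\cR(n,0)/J$ is finite-dimensional. This algebra is generated by the finitely many $\til G_\bk$ with entries less than $n$ and weight less than $K$. By the Nullstellensatz, it is therefore enough to show that any homomorphism $\lambda\colon\cR(n,0)\to\C$ with $\lambda(J)=0$ kills these generators for $\bk\neq\emptyset$. Put
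\[
g\ceq\sum_{k_1,\dots,k_r<n}\lambda(\til G_{k_1,\dots,k_r})\,y_{k_1}\cdots y_{k_r}.
\]
Since $\lambda(J)=0$, this is a noncommutative \emph{polynomial}. We must show that $g=1$.

Let $B=(B_2,\dots,B_{n-1})$ be a tuple of rational $d\times d$ matrices. Write $\bG(t,B)$ and $g(t,B)$ for the results of substituting $t^kB_k$ for $y_k$ when $k<n$, and $0$ for $y_k$ when $k\ge n$. Define $c_k\in\Q$ by $\log\det(1+\sum_kB_kx^k)=\sum_{k\ge2}c_kx^k$. Taking determinants in the product that defines $\bG$, we obtain the identity of formal power series
\[
\det\bG(t,B)=\exp\Bigl(\sum_{k\ge2}c_k\til G_kt^k\Bigr).
\]
Consequently,
\[
\det\bG(t,B)\cdot\det\bG(-t,B)=\exp\Bigl(\sum_{k\text{ even}}c_kG_kt^k\Bigr)
\]
in $\cR(n,0)[[t]]$. Every $G_k$ on the right lies in $J$, so $\det g(t,B)\cdot\det g(-t,B)=1$. Both factors are polynomials in $t$, and hence they are constant.

Suppose that $g\ne1$, and let $g_m\neq0$ be its component of highest weight $m>0$. The coefficient of $t^{md}$ in $\det g(t,B)$ is $\det g_m(B)$. So $\det g_m(B)=0$ for all rational matrices of all sizes, and by density for all complex ones. But a nonzero noncommutative polynomial takes an invertible value on matrices of some size. Indeed, it is nonzero on generic matrices of large size, and these lie in a division algebra of matrices by Amitsur's theorem (see \cite[\S3.2]{Rowen}). This contradiction shows that $g=1$.
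\end{proof}

\begin{thm}\label{thm:powers}
If $F\in\cI$ and $H\in\cA$, then $F^NH\in\cP$ for all sufficiently large $N$.
\end{thm}

\begin{proof}
Write $F=\sum_if_ib_i$ and $H=\sum_jh_jc_j$, where $b_i\in\ii$, $c_j\in\cB$, and the $f_i$ and $h_j$ are multiple Eisenstein series. Choose $n\ge3$ larger than all entries of their indices, and $k\ge1$ at least as large as their weights. Put $K\ceq2kN_n$.

By Proposition~\ref{prop:finite}, the $\cR(n,K)$-module $\cR(n,0)$ has finitely many homogeneous generators $v_1,\dots,v_l$. By Lemmas~\ref{lem:i} and~\ref{lem:wronskian}, there is $C\ge1$ such that $v_a\ii^C\subset\cP$ for all $a$.

The function $F^NH$ is a sum of terms $fb$, where $b\in\ii^N$ and $f\in\cR(n,0)$ is homogeneous of weight at most $k(N+1)$. Each such $f$ is a sum of terms
\[
\mu\,v_a\,\til G_{\bk_1}\cdots\til G_{\bk_m},\qquad\mu\in\Q[G_2,G_4,G_6]\subset\cB,
\]
in which every $\bk_j$ has entries less than $n$ and weight at least $K$. Thus $m\le k(N+1)/K$, that is, $mN_n\le(N+1)/2$. By Lemma~\ref{lem:wronskian}, such a term multiplies $\ii^{C+mN_n}$ into $\cP$. For $N\ge2C+1$ we have $C+mN_n\le N$, and so $F^NH\in\cP$.
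\end{proof}

\section{Derivations preserving multiple $\wp$-functions}\label{sec:der}

In this section, we work over $\R$ and construct the derivations that will describe $\hP$. Regard $\cA_\R$ as a subalgebra of $\cE_\R((z))$, and let $\delta$ act on the Laurent coefficients. Then $\delta$ kills $\wp$ and its derivatives, so it is a derivation of $\cA_\R$. By Theorem~\ref{thm:BK}, \eqref{eq:laurent} and $\partial y_2=0$,
\begin{equation}\label{eq:delta}
\delta\bG=\bG y_2,\qquad\delta\bP=y_2\bP+\bP y_2.
\end{equation}

Next we extend the reflection in Theorem~\ref{thm:Yu} to functions of $z$. For $F\in\cA_\R$ of weight $k$, put
\[
(TF)(z;\tau)\ceq(-1)^k\,\overline{F(-\bar z;-\bar\tau)},
\]
and extend $T$ linearly. It is multiplicative, and it fixes $\wp$ and its derivatives. The next lemma refines \cite[Lemma 4.6]{Yu}. Its proof uses the row-by-row decomposition that underlies the Fourier expansion in \cite{BT}.

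\begin{lem}\label{lem:T}
The map $T$ is an automorphism of $\cA_\R$, and $T-1$ lowers the weight. Write $\log T=\sum_{j\ge1}\sigma_j$, where $\sigma_j$ is a derivation lowering the weight by $j$. Then
\[
\sigma_j\bG=\psi_j\bG+D_j\bG,\qquad\sigma_j\bP=D_j\bP,
\]
where $\psi_j\in Y\otimes\R$ has weight $j$, and $D_j$ is a derivation of $Y\otimes\R$ that raises the weight by $j$ and commutes with $\dagger$.
\end{lem}

\begin{proof}
Put $\bPsi^\pm(z)\ceq\prod_{n\in\Z}\phi(z\pm n)$ and $Z^\pm\ceq\prod_{n>0}\phi(\pm n)$, with $n$ increasing. In the defining series, $T$ replaces $m\tau+n$ by $m\tau-n$. Hence
\begin{align*}
\bG&=Z^+\prod_{m>0}\bPsi^+(m\tau),&\bP&=\prod_{m\in\Z}\bPsi^+(z+m\tau),\\
T\bG&=Z^-\prod_{m>0}\bPsi^-(m\tau),&T\bP&=\prod_{m\in\Z}\bPsi^-(z+m\tau).
\end{align*}
The nonconstant coefficients of $\bPsi^\pm$ are multitangent functions. By \cite[Theorem 3]{Bouillot}, the one with index $\bk$ is a real linear combination of the functions $\Psi_l(z)=\sum_{n\in\Z}(z+n)^{-l}$ with $2\le l\le\max_ik_i$. Thus
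\[
\bPsi^\pm(z)=1+\sum_{l\ge2}\Psi_l(z)\,\alpha^\pm(y_l),
\]
where $\alpha^\pm(y_l)$ is $y_l$ plus terms of higher weight. These series define continuous automorphisms $\alpha^\pm$ of $\R\langle\langle y_2,y_3,\dots\rangle\rangle$. They commute with $\dagger$, because $\bPsi^\pm(z)^\dagger=\bPsi^\pm(-z)$. With $\beta\ceq\alpha^-\circ(\alpha^+)^{-1}$ and $c\ceq Z^-\beta(Z^+)^{-1}$, we get
\[
T\bG=c\,\beta(\bG),\qquad T\bP=\beta(\bP).
\]
This proves the first assertion. Let $\Lambda$ be the linear operator $a\mapsto c\,\beta(a)$. Then $T^N\bG=\Lambda^N(1)\,\beta^N(\bG)$ and $T^N\bP=\beta^N(\bP)$. Every coefficient in these identities is a polynomial in $N$. Differentiating at $N=0$ and taking homogeneous parts gives the remaining assertions, with $\sum_jD_j=\log\beta$.
\end{proof}

\begin{definition}
Let $\fe$ be the real Lie algebra of derivations of $\cA_\R$ generated by $\delta$ and the $\sigma_j$. Let $\fe_k$ be its part that lowers the weight by $k$. Let $\fe^+$ (resp.\ $\fe^-$) be the span of the Lie monomials in these generators in which $\delta$ occurs an even (resp.\ odd) number of times.
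\end{definition}

Each $\fe_k$ is finite-dimensional, and $\fe^+$ is a Lie subalgebra. The elements of $\fe$ kill $\wp,\wp',\wp''$, and they preserve $\cE_\R$, $\cP_\R$ and $\cI_\R$.

\begin{lem}\label{lem:types}
Let $k\ge1$ and $\xi\in\fe_k$.
\begin{enumerate}
\item If $\xi\in\fe^+$, then $\xi\cP_k=0$.
\item If $\xi\in\fe^-$ and $\xi\cP_k=0$, then $\xi=0$.
\item If $\xi\cE_k=0$, then $\xi=0$.
\end{enumerate}
In particular, $\fe=\fe^+\oplus\fe^-$.
\end{lem}

\begin{proof}
Say that $\xi$ has type $(\psi,D,r)$ if
\[
\xi\bG=\psi\bG+D\bG+\bG r,\qquad\xi\bP=D\bP+r^\dagger\bP+\bP r,
\]
where $\psi,r\in Y\otimes\R$ have weight $k$, and $D$ is a derivation raising the weight by $k$. By Lemma~\ref{lem:T}, the $\sigma_j$ have types with $r=0$, and this property is preserved by brackets. By \eqref{eq:delta}, $\delta$ has type $(0,0,y_2)$. If $\eta$ has type $(0,0,r)$, then direct computation shows that
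\[
[\delta,\eta]\ \text{ has type }(0,0,[y_2,r]),\qquad[\sigma_j,\eta]\ \text{ has type }(0,0,-D_jr).
\]
By the Jacobi identity, a Lie monomial containing $\delta$ is a combination of elements obtained from $\delta$ by these two operations. So a monomial containing $\delta$ exactly $m\ge1$ times has a type $(0,0,r)$ with $r^\dagger=(-1)^{m-1}r$.

It follows that every $\xi\in\fe_k$ has a type $(\psi,D,r)$. The parts of $\xi\bG$ and $\xi\bP$ supported on words of weight $k$ are $\psi+r$ and $r^\dagger+r$, respectively. For $\xi\in\fe^+$ we have $r^\dagger=-r$, which proves (1). For $\xi\in\fe^-$ we have $\psi=0$, $D=0$ and $r^\dagger=r$. Then $\xi\cP_k=0$ forces $r=0$, hence $\xi\bG=0$ and $\xi=0$. This proves (2).

Suppose that $\xi\cE_k=0$. Then $\psi=-r$, and $\xi\cA_\R$ lies in the kernel of the map $\cE_\R((z))\to\R((z))$ that kills all multiple Eisenstein series of positive weight. By \eqref{eq:laurent}, this map sends $\bP$ to $\phi(z)$. Therefore
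\[
D\phi(z)+r^\dagger\phi(z)+\phi(z)r=0.
\]
The constant term gives $r^\dagger=-r$, and the other terms then give $D=[r,\,\cdot\,]$. So $\xi\bG=-r\bG+[r,\bG]+\bG r=0$, which proves (3).
\end{proof}

Fix a basis $\xi_1,\xi_2,\dots$ of $\fe$ with $\xi_i\in\fe^+_{m_i}\cup\fe^-_{m_i}$ and $m_1\le m_2\le\cdots$. By Lemma~\ref{lem:types}(3), we can choose $t_i\in\cE_\R$ of weight $m_i$ such that
\begin{equation}\label{eq:slice}
\xi_it_i=1,\qquad\xi_jt_i=0\quad(j>i).
\end{equation}
We need the following auxiliary statement, which comes from Theorem~\ref{thm:Yu} by a standard slice argument. For formal multiple Eisenstein series, a corresponding decomposition is given in \cite[Theorem B]{BB}.

\begin{lem}\label{lem:poly}
The algebras $\cE_\R=\R[G_4,G_6,t_1,t_2,\dots]$ and $\cA_\R=\R[\wp,\wp',\wp'',t_1,t_2,\dots]$ are polynomial rings on the indicated generators. Moreover, $\cI\cap\cE=\Delta\cE$, and the elements of $\cA_\R/\cI_\R$ killed by $\fe$ are the polynomials in $\wp$.
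\end{lem}

\begin{proof}
Let $E^{(i)}\subset\cE_\R$ be the common kernel of the $\xi_j$ with $j>i$. These algebras exhaust $\cE_\R$. An element of $E^{(0)}$ is killed by $\delta$ and fixed by $T$, and so are its homogeneous parts. Hence $E^{(0)}=\R[G_4,G_6]$ by Theorems~\ref{thm:BK} and~\ref{thm:Yu}.

The $\xi_j$ with $j>i$ span an ideal of $\fe$, so $\xi_i$ acts on $E^{(i)}$. It is locally nilpotent there, with kernel $E^{(i-1)}$. By \eqref{eq:slice}, we have $t_i\in E^{(i)}$ and $\xi_it_i=1$. Therefore $E^{(i)}=E^{(i-1)}[t_i]$ is a polynomial ring in $t_i$, on which $\xi_i=\partial/\partial t_i$. This proves the claim for $\cE_\R$. The claim for $\cA_\R$ follows, because $1,\wp,\wp',\wp'',\wp''',\dots$ is a basis both of $\cA_\R$ over $\cE_\R$ and of $\R[\wp,\wp',\wp'']$ over $\R[G_4,G_6]$.

Thus $\cA_\R/\cI_\R=\R[\wp,t_1,t_2,\dots]$. By \eqref{eq:weier}, the map from $\cE_\R$ to this ring sends $(g_2,g_3,t_i)$ to $(12\wp^2,-8\wp^3,t_i)$. Its kernel is therefore generated by $\Delta$. Finally, if $i$ is maximal such that $F\in\cA_\R/\cI_\R$ involves $t_i$, then $\xi_iF=\partial F/\partial t_i\ne0$.
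\end{proof}

\section{The integral closure of the algebra of multiple $\wp$-functions}\label{sec:closure}

\subsection{Linear conditions at the cusp}

Let $s$ be a variable of weight $1$. We define a graded homomorphism $\ev\colon\cA_\R\to\R[s]$ by
\[
\ev(F)\ceq s^k\lim_{z\to i\infty}\lim_{\tau\to i\infty}F(z;\tau)\qquad(F\text{ of weight }k).
\]
It sends $\til G_\bk$ to $\zeta(\bk)s^k$, where $\zeta(\bk)$ is the multiple zeta value. As $\tau\to i\infty$ we have $\bP\to\bPsi^+(z)$, and $\bPsi^+(z)\to1$ as $z\to i\infty$. Hence
\begin{equation}\label{eq:ev}
\ev(\cP_k)=0\quad(k>0),\qquad\ev(\cI)=0,\qquad\ev(\wp)=-\tfrac{\pi^2}{3}s^2.
\end{equation}

Let $U=\bigoplus_kU_k$ be the enveloping algebra of $\fe$, and let $U^\vee$ be its graded dual, which is a commutative algebra. Take the Poincar\'e--Birkhoff--Witt basis $\prod_i\xi_i^{a_i}/a_i!$ of $U$, with the factors from $\fe^+$ placed on the left. Its dual basis identifies $U^\vee$ with a polynomial ring $\R[x_1,x_2,\dots]$, where $x_i$ has weight $m_i$. Since $\fe^+$ is a subalgebra, the functionals vanishing on $\fe^+U$ form the subring
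\[
\cS\ceq\R[\,x_i\mid\xi_i\in\fe^-\,].
\]
We define
\[
\chi\colon\cA_\R\longrightarrow U^\vee[s],\qquad\chi(F)(u)\ceq\ev(uF)\quad(u\in U).
\]
By the Leibniz rule, $\chi$ is a homomorphism of graded algebras.

\begin{thm}\label{thm:criterion}
We have $\ker\chi=\cI_\R$ and $\chi(\cP_\R)=\cS$. Hence $\hP_\R=\chi^{-1}(\cS)$. In other words, $F\in\cA_k$ lies in $\hP$ if and only if
\[
\ev(uF)=0\qquad\text{for all }u\in U_0+\dots+U_{k-1}+\fe^+U.
\]
\end{thm}

\begin{proof}
The ideal $\cI_\R$ is stable under $\fe$ and killed by $\ev$, so it lies in $\ker\chi$. Let $F\notin\cI_\R$ be homogeneous. Apply homogeneous elements of $\fe$ to $F$ for as long as the result can be kept outside $\cI_\R$. The weight drops at each step, so the process stops. By Lemma~\ref{lem:poly}, we reach $uF\equiv c\wp^j$ modulo $\cI_\R$, with $c\ne0$ and $j\geq0$. Then $\ev(uF)\ne0$ by \eqref{eq:ev}. Thus $\ker\chi=\cI_\R$.

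Let $F\in\cP_k$. Since $\cP_\R$ is stable under $\fe$, \eqref{eq:ev} shows that $\chi(F)$ vanishes on $U_j$ for $j\ne k$. So it does not involve $s$. It vanishes on $\fe^+U$ by Lemma~\ref{lem:types}(1), and hence lies in $\cS$.

Conversely, let $\xi_i\in\fe^-$. By Lemma~\ref{lem:types}(2), there is $F\in\cP_\R$ of weight $m_i$ such that $\xi_iF=1$ and $F$ is killed by the other basis elements of $\fe^-_{m_i}$. Then $\chi(F)-x_i$ is a polynomial in generators of $\cS$ of smaller weight. By induction on the weight, $x_i\in\chi(\cP_\R)$.
\end{proof}

\begin{example}
For $F=G_2\wp_2$ we have $\delta F=2\wp_2+2G_2$ and $\ev(\delta F)=\frac23\pi^2s^2\ne0$. Thus $G_2\wp_2\notin\hP$. For $\wp_{2,2}=G_2\wp+\frac12(G_2^2+5G_4)$, on the other hand, we have $\delta\wp_{2,2}=2\wp_2$, which is killed by $\ev$.
\end{example}

\subsection{Proofs of the main results}

Note that $U^\vee[s]$ is a polynomial ring over $\cS$. So $\cS$ is integrally closed in it, and every factor of a nonzero element of $\cS$ lies in $\cS$.

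\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (2)$\Rightarrow$(1) is Theorem~\ref{thm:powers}. Assume (1), and take $H=\wp$. Then $\chi(F^N\wp)=-\frac{\pi^2}{3}s^2\chi(F)^N$ lies in $\cS$ for large $N$. This forces $\chi(F)=0$, that is, $F\in\cI$. The remaining assertions follow from $\cI\cap\cE=\Delta\cE$ and $\Delta\in\cP$ (Lemmas~\ref{lem:poly} and~\ref{lem:i}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
By Theorem~\ref{thm:main}, the algebras $\cP$ and $\cA$ have the same field of fractions, and every element of $\cI$ is integral over $\cP$. So $\hP$ is integral over $\cP$. Conversely, let $F=a/b$ be integral over $\cP$, with $a,b\in\cA$. The polynomial ring $\cA_\R$ is integrally closed, so $a\in b\cA_\R\cap\cA=b\cA$, and $F\in\cA$. Now $\chi(F)$ is integral over $\cS$, and hence lies in $\cS$. By Theorem~\ref{thm:criterion}, $F\in\hP$.

Since $\Delta\cA\subset\cI$, the inclusions $\supset$ in the two displayed equalities are clear. Let $f\in\hP_k\cap\cE_k$ with $k>0$. We claim that $\chi(f)=0$. As $\chi(f)\in\cS$, it suffices to show that $uf=0$ for each monomial $u\in U_k$ in $\delta$ and the $\sigma_j$. If $u=\sigma_jv$, then $u\in\fe^+U$, and $uf=0$ by Theorem~\ref{thm:criterion}. If $u=\delta v$, then $vf$ is an element of weight $2$ in $\cE_\R$, so $vf=c\,\til G_2$ with $c\in\R$. Since $v\in U_{k-2}$, Theorem~\ref{thm:criterion} gives
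\[
0=\ev(vf)=c\,\zeta(2)s^2.
\]
Thus $c=0$ and $uf=0$. This proves the claim, and so $f\in\cI\cap\cE=\Delta\cE$.

Finally, let $f\in\cE_{k-2}$ with $k>2$ and $f\wp_2\in\hP$. We have $\chi(\wp_2)\ne0$, because $\delta\wp_2=2$. So $\chi(f)\chi(\wp_2)\in\cS$ implies $\chi(f)\in\cS$. Hence $f\in\hP$, and $f\in\Delta\cE$ by the previous case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Part (1) follows from $\cP\subset\hP$ and Theorems~\ref{thm:main} and~\ref{thm:closure}. For (2), it suffices by Theorem~\ref{thm:closure} to show that \eqref{A} is equivalent to $\cI\subset\cP$. One direction holds because $\frac{d}{dz}\cA\subset\cI$. The other holds because $\cI=\Q[\wp_2,\wp_3]\cdot(\cE\wp_2'+\cE\wp_3')$.
\end{proof}

\subsection{Dimensions}

Put $E(X)\ceq\sum_k\dim\cE_k\,X^k$ and $S(X)\ceq\prod_{k\ge1}(1-X^k)^{-\dim\fe_k^-}$.

\begin{thm}\label{thm:dim}
We have
\[
\sum_{k\ge0}\dim\hP_k\,X^k=\Bigl(\frac{X^3}{1-X}+X^6+X^8\Bigr)E(X)+S(X).
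\]
The coefficient of $X^k$ is an upper bound for $\dim\cP_k$. It is attained for all $k$ if and only if \eqref{A} holds.
\end{thm}

\begin{proof}
The Hilbert series of $\cA$ is $\bigl(1+\frac{X^2}{1-X}\bigr)E(X)$. By Lemma~\ref{lem:poly}, that of $\cA/\cI$ is $\frac{(1-X^4)(1-X^6)}{1-X^2}E(X)$. Their difference is the first term on the right, which is therefore the Hilbert series of $\cI$. By Theorem~\ref{thm:criterion}, $\hP_\R/\cI_\R\cong\cS$, whose Hilbert series is $S(X)$. The last assertion follows from Corollary~\ref{cor:conj}.
\end{proof}

The rest of this subsection is conjectural. Put $O(X)\ceq X^3/(1-X^2)$, and let $C(X)$ be the Hilbert series of the cusp forms for $\mathrm{SL}_2(\Z)$. By Lemma~\ref{lem:poly}, the Hilbert series of $U$ is $(1-X^4)(1-X^6)E(X)$. Okounkov's dimension conjecture \cite{Oko}, in the form given in \cite{BKM}, predicts that this equals $1/(1-X^2-O(X)+2C(X))$. As explained in \cite{BKM}, this points to generators in weights $2,3,5,7,\dots$ and two relations for each cusp form.

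Suppose that one of these two relations is even in $\delta$ and the other is odd. Then the involution acting by $\pm1$ on $\fe^\pm$ should have graded trace $1/(1+X^2-O(X))$ on $U$. By the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of $U$ divided by the graded trace is $S(X)^2/S(X^2)$. This leads to the following equation, which determines $S(X)$ recursively from $E(X)$.

\begin{conj}\label{conj:dim}
We have
\[
\frac{S(X)^2}{S(X^2)}=(1+X^2-O(X))(1-X^4)(1-X^6)E(X).
\]
\end{conj}

With the conjectured $E(X)$, Theorem~\ref{thm:dim} and Conjecture~\ref{conj:dim} give the following values.
\[
\begin{array}{c|ccccccccccccccc}
\text{weight }k&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
\dim\cI_k&0&1&1&2&4&5&10&13&22&32&49&74&109&165&243\\
\dim\cS_k&1&0&1&1&1&2&2&4&5&7&10&14&21&29&43\\\hline
\dim\hP_k&1&1&2&3&5&7&12&17&27&39&59&88&130&194&286
\end{array}
\]
The last row coincides with the values of $\dim\cP_k$ in \cite[\S5.2]{KK}, which were computed there from a conjectural set of relations for $\cE$.

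\section{The formal spanning conjecture}\label{sec:formal}

In this section, we prove Theorem~\ref{thm:formal}. Identify $Y$ with the graded dual of $\mathfrak H$, so that the words $y_{k_1}\cdots y_{k_r}$ and $e_{k_1}\cdots e_{k_r}$ form dual bases. The harmonic product is dual to the coproduct $u\mapsto\sum u_{(1)}\otimes u_{(2)}$ on $Y$ for which $\phi(z)$ is group-like. Write $\log\phi(z)=\sum_{k\ge2}\ell_kz^{-k}$. The $\ell_k$ are primitive and generate $Y$ freely, so $Y$ is the enveloping algebra of the free Lie algebra $\ff$ on them. We have $\ell_k^\dagger=(-1)^k\ell_k$, $\partial\ell_2=0$ and $\partial\ell_{k+1}=-k\ell_k$. Put
\[
\ff^\pm\ceq\{a\in\ff\mid a^\dagger=\mp a\},\qquad\fk\ceq\ff^+\cap\ker\partial.
\]
Then $\fk$ is a Lie subalgebra of $\ff$. On its enveloping algebra $U(\fk)\subset Y$, the derivation $\partial$ vanishes and $\dagger$ is the antipode.

\begin{lem}\label{lem:kernel}
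Let $n\ge3$. In every sufficiently large weight, there is a nonzero $u\in U(\fk)$ with $\sum u_{(1)}^\dagger\,y_n\,u_{(2)}=0$.
\end{lem}

\begin{proof}
Let $h_\pm(X)=\sum_kd_k^\pm X^k$ be the Hilbert series of $\ff^\pm$. The automorphism $\ell_k\mapsto(-1)^{k-1}\ell_k$ of $Y$ acts by $\pm1$ on $\ff^\pm$. Computing the graded dimension of $Y$ and the graded trace of this automorphism with the Poincar\'e--Birkhoff--Witt theorem, we get
\[
\prod_k(1-X^k)^{-d_k^+-d_k^-}=\frac{1-X}{1-X-X^2},\qquad
\prod_k(1-X^k)^{-d_k^+}(1+X^k)^{-d_k^-}=\frac{1+X}{1+X+X^2}.
\]
Let $X$ increase to $\rho\ceq(\sqrt5-1)/2$, and put $L\ceq-\log(\rho-X)$. Since $h_\pm(\rho^2)<\infty$, taking logarithms gives $h_++h_-=L+O(1)$ and $h_+-h_-=O(1)$.

The map $\partial$ anticommutes with $\dagger$, so it sends $\ff^+$ to $\ff^-$, lowering the weight by one. The Hilbert series of $\fk$ is therefore at least $h_+-Xh_-\ge\frac{1-\rho}2L+O(1)$. Hence that of $U(\fk)$ is at least a positive constant times $e^{(1-\rho)L/2}$.

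The map $u\mapsto\sum u_{(1)}^\dagger y_nu_{(2)}$ is the right adjoint action of $U(\fk)$ on $y_n$. The element $y_n$ lies in the span of the products of at most $n$ elements of $\ff$, and this span is stable under commutators with $\ff$. So the Hilbert series of the image is at most $(1+h_++h_-)^n=O(L^n)$. This grows more slowly than $e^{(1-\rho)L/2}$, so the map has a nonzero kernel.

The kernel is a graded right ideal of the domain $U(\fk)$. Now $\fk$ contains $\ad(y_2)^2y_3$ and $\ad(y_2)^4y_3$, which have the coprime weights $7$ and $11$. Multiplying by them, we obtain nonzero elements of the kernel in all large weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $\bH\ceq\sum_\bk(e_{k_1}\cdots e_{k_r})\,y_{k_1}\cdots y_{k_r}$, a series with coefficients in $\mathfrak H$. As in \eqref{eq:laurent}, the element $\mathfrak Z_n(k_1,\dots,k_r)$ is the coefficient of $z^{-n}y_{k_r}\cdots y_{k_1}$ in
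\[
e^{z\partial}(\bH^\dagger)\,\phi(z)\,e^{z\partial}(\bH).
\]
Regard $u\in U(\fk)$ as a linear functional on $\mathfrak H$, and apply it to the coefficients of this series. The result is
\[
\sum e^{z\partial}(u_{(1)}^\dagger)\,\phi(z)\,e^{z\partial}(u_{(2)})=\sum u_{(1)}^\dagger\,\phi(z)\,u_{(2)},
\]
in which the coefficient of $z^{-n}$ is $\sum u_{(1)}^\dagger y_nu_{(2)}$. For large $k$, Lemma~\ref{lem:kernel} therefore provides a nonzero functional on $\mathfrak H_{k-n}$ that vanishes on every $\mathfrak Z_n(\bk)$ with $\bk$ of weight $k$.
\end{proof}

The functionals found here need not vanish on the relations among multiple Eisenstein series, so Theorem~\ref{thm:formal} does not contradict \eqref{A}. It shows that a proof of \eqref{A} has to use relations beyond the harmonic product.

\begin{thebibliography}{99}

\bibitem{BB} H. Bachmann and A. Burmester, \textit{A coproduct for multiple Eisenstein series}, arXiv:2612.10662.
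\bibitem{BK} H. Bachmann and H. Kanno, \textit{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, arXiv:2609.03777.
\bibitem{BKM} H. Bachmann, H. Kanno and T. Maesaka, \textit{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.
\bibitem{BT} H. Bachmann and K. Tasaka, \textit{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.
\bibitem{Bouillot} O. Bouillot, \textit{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.
\bibitem{GKZ} H. Gangl, M. Kaneko and D. Zagier, \textit{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.
\bibitem{Hirose} M. Hirose, \textit{Multitangent functions and symmetric multiple zeta values}, arXiv:2402.13902.
\bibitem{KK} H. Kanno and K. Kina, \textit{Multiple $\wp$-functions and their applications}, arXiv:2507.14118.
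\bibitem{Kina} K. Kina, \textit{On the space defined by the modular transformation law for multiple Eisenstein series}, arXiv:2611.02331.
\bibitem{Oko} A. Okounkov, \textit{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014), 138--144.
\bibitem{Rowen} L. H. Rowen, \textit{Polynomial identities in ring theory}, Pure and Applied Mathematics \textbf{84}, Academic Press, 1980.
\bibitem{Yu} J. Yu, \textit{Modularity criteria for multiple Eisenstein series}, arXiv:2610.21291.

\end{thebibliography}

\end{document}
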